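\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\title[Higher direct images of Witt vector sheaves]{Boundedness of torsion and base change for higher direct images of Witt vector sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a proper morphism $f\colon Y\to X$ of $F$-finite schemes, we show that the system $\{R^if_*W_n\cO_Y\}_n$ is uniformly Mittag-Leffler and that a single power of $p$ kills the $p$-power torsion of $R^if_*W\cO_Y$. We deduce a proper base change theorem up to isogeny, and we prove that $W\cO$-rationality passes to reduced geometric generic fibres. These problems were left open by Patakfalvi and Zdanowicz. We also show that the torsion of $R^1f_*W\Omega^1_Y$ can be unbounded.
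\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Witt vector cohomology goes back to Serre \cite{Ser}. Let $k$ be a perfect field of characteristic $p>0$ and let $f\colon Y\to X$ be a proper morphism of $k$-varieties. The sheaves $W_n\cO_Y$ of Witt vectors of length $n$ give a tower
$$\dots\to R^if_*W_3\cO_Y\to R^if_*W_2\cO_Y\to R^if_*\cO_Y$$
whose $n$-th term is coherent over $W_n\cO_X$. The higher direct images of $W\cO_Y=\varprojlim W_n\cO_Y$ enter the definition of Witt-rational singularities \cite{BE}, \cite{CR}, and through it the study of rational points \cite{GNT}.

If $X=\Spec k$, the terms of the tower have finite length, so the tower is Mittag-Leffler. Moreover, the torsion of $H^i(Y,W\cO_Y)$ is killed by a power of $p$ (see \cite{Blo}, \cite[II.2]{Ill} and the proof of \cite[Proposition 2.10]{BBE}). If $\dim X>0$, the terms need not have finite length and $W\cO_X$ is not noetherian. Patakfalvi and Zdanowicz \cite[\S 3.1]{PZ} point out that both statements are then open. For this reason the theory is set up in a quotient category \cite[\S 3.7]{CR} instead of by tensoring with $\QQ$; see also \cite[\S 1.5]{Bau}.

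We prove both statements. Call a ring $R$ \emph{$F$-finite} if it is noetherian and $R/pR$ is finite over its subring of $p$-th powers. We do not require $pR=0$. A scheme is $F$-finite if it has a finite open cover by spectra of such rings.

\begin{theorem}[{= Theorem \ref{sheaf thm}}]\label{main1}
Let $f\colon Y\to X$ be a proper morphism of $F$-finite schemes. There are integers $c,e\ge0$ such that, for all $i\ge 0$:
\begin{enumerate}
\item for every $n\ge1$, the sheaves $R^if_*W_{n+c}\cO_Y$ and $R^if_*W\cO_Y$ have the same image in $R^if_*W_n\cO_Y$,
\item $R^if_*W\cO_Y=\varprojlim_n R^if_*W_n\cO_Y$,
\item the $p$-power torsion of $R^if_*W\cO_Y$ is killed by $p^e$.
\end{enumerate}
\end{theorem}

The closest earlier results that we know are the following. Berthelot, Bloch and Esnault \cite[Theorem 2.4, Lemma 2.7]{BBE} bound $R^if_*W(\mathcal{I}\cO_Y)$ for $i>0$ when $f$ is finite outside the zero set of an ideal $\mathcal I\subset\cO_X$. Baudin \cite[Lemma 2.2.10]{Bau} proves the Mittag-Leffler condition for perfections of coherent sheaves with a Cartier operator, which applies to Witt canonical sheaves. Bhatt \cite{Bha} bounds derived complete modules that consist entirely of torsion.

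Patakfalvi and Zdanowicz also note that proper base change is unavailable for Witt vector cohomology \cite[\S 1]{PZ}. We prove it for closed immersions, up to bounded torsion.

\begin{theorem}[{= Theorem \ref{base change thm}}]\label{main2}
Let $Y$ be proper over an $F$-finite ring $R$, let $I=(x_1,\dots,x_r)\subset R$, and assume that $p$ is nilpotent in $R/x_1R$. Put $M=H^i(Y,W\cO_Y)$, and let $\langle x\rangle M$ be the group of sums $\sum_{n\ge0}V^n([x_1]m_{1,n}+\dots+[x_r]m_{r,n})$ with $m_{j,n}\in M$. Then a power of $p$ kills the kernel and the cokernel of
$$M/\langle x\rangle M\to H^i(Y_{R/I},W\cO_{Y_{R/I}}).$$
\end{theorem}

It follows that the vanishing of $R^if_*W\cO_Y\otimes\QQ$ in characteristic $p$ is a condition on the fibres, and is stable under every base change between $F$-finite schemes (Theorem \ref{fibre thm}). For varieties the condition is one on slopes.

\begin{corollary}[{= Corollary \ref{slope cor}}]\label{main cor}
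Let $f\colon Y\to X$ be a proper morphism of schemes of finite type over $k$, and fix $i\ge0$. Then $R^if_*W\cO_Y\otimes\QQ=0$ if and only if, for every closed point $x\in X$, all Frobenius slopes of $H^i_{\rig}(Y_x)$ are at least $1$.
\end{corollary}

A criterion of this kind was known for a resolution of an isolated singularity \cite{CR}. Patakfalvi and Zdanowicz ask in \cite[\S 1]{PZ} whether the geometric generic fibre of a fibration with $W\cO$-rational total space is $W\cO$-rational when it is reduced. They prove a weaker statement for $p$-adic \'etale cohomology. We answer their question.

\begin{theorem}[{= Theorem \ref{generic fibre thm}}]\label{main3}
Let $X$ be a $W\cO$-rational variety over $k$, and let $f\colon X\to S$ be a proper morphism of varieties with $f_*\cO_X=\cO_S$. Then the geometric generic fibre of $f$, with its reduced structure, is a $W\cO$-rational variety.
\end{theorem}

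For a smooth proper variety over $k$, all Hodge--Witt groups $H^i(Y,W\Omega^j_Y)$ have bounded torsion \cite[II.2.13]{Ill}. The relative form of this statement is false.

\begin{theorem}[{= Theorem \ref{hodge witt thm}}]\label{main4}
Let $p$ be odd and let $f\colon E\to\mathbb{A}^1_k\setminus\{0,1\}$ be the Legendre family. For every $s\ge1$, the sheaf $R^1f_*W\Omega^1_E$ has a section of order exactly $p^s$.
\end{theorem}

The paper is arranged as follows.

Section 2 fixes notation for Witt vectors and states the results that we quote.

Section 3 defines coherent $V$-modules. The $V$-power torsion of such a module is measured by a descending chain of submodules, and equally by an ascending chain of groups whose module structures are twisted by growing powers of Frobenius (Lemma \ref{two chains}).

Section 4 shows that the descending chain vanishes at any point where it becomes stationary. Section 5 combines this with noetherian induction and proves Theorem \ref{main1}. Playing two such chains against each other, first locally and then globally, is the technique used by Miyamoto \cite[\S\S 4--5]{Miy} for Hasse--Schmidt derivations. The local step also uses the device of passing from $x$ to $x^2$, as in Gabber's lemma on Cartier operators \cite[Lemma 13.1]{Gab} and in \cite[Lemma 2.7]{BBE}.

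Section 6 treats restriction to closed subschemes of the base, and Section 7 treats fibres. Section 8 contains the Hodge--Witt example.

In what follows $p$ is a fixed prime, $k$ is a perfect field of characteristic $p$, and Witt vectors are $p$-typical. A variety is an integral separated scheme of finite type over a field. A group or sheaf is \emph{bounded} if a power of $p$ kills it, and an \emph{isogeny} is a homomorphism with bounded kernel and cokernel. For an endomorphism $\varphi$ of a group $M$, we write $M[\varphi]=\ker\varphi$ and $M[\varphi^\infty]=\bigcup_nM[\varphi^n]$. The set $\NN$ contains $0$.

\section{Preliminaries}
For a ring $A$, let $F$ and $V$ be the Frobenius and the Verschiebung of $W(A)$. Let $[x]$ be the Teichm\"uller lift of $x\in A$, and let $w_n\colon W(A)\to A$ be the $n$-th ghost component. We have
$$FV=p,\qquad aV(b)=V(F(a)b),\qquad F[x]=[x^p],\qquad w_nF=w_{n+1}.$$
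If $pA=0$, then $VF=p$, and $F$ raises each component to the $p$-th power.

For an ideal $J\subset A$, let $W(J)$ be the set of vectors with components in $J$. Then $V$ is injective on $W(J)$, we have $W_n(J)=W(J)/V^nW(J)$, and $W(J)=\varprojlim W_n(J)$. The quotient $V^nW(J)/V^{n+1}W(J)$ is $J$, with $W(A)$ acting through $w_n$.

\begin{definition}
Let $R$ be an $F$-finite ring, and let $R^{(n)}$ be $R$ viewed as a $W(R)$-module through $w_n$. A $W(R)$-module $N$ is \emph{finite} if it has a finite filtration in which each graded piece is a subquotient of some $R^{(n)}$. We write $F_*N$ for the restriction of scalars along $F$. For a multiplicative set $S\subset R$, we write $S^{-1}N$ for the localization at $\{[s]\mid s\in S\}$. This defines $N_P$ for $P\in\Spec R$, and we put $\Supp N=\{P\mid N_P\ne0\}$.
\end{definition}

Finite modules are stable under subquotients and extensions. They are stable under $F_*$ because $F_*R^{(n)}=R^{(n+1)}$. Finitely generated $R$-modules are finite.

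\begin{lemma}\label{finite lem}
A finite $W(R)$-module $N$ is noetherian, and $\Supp N$ is closed. If $P$ is a generic point of $\Supp N$, then $N_P$ has finite length over $W(R)_P$.
\end{lemma}

\begin{proof}
The subring $A_n=w_n(W(R))$ of $R$ contains $p^nR$ and all $p^n$-th powers. Hence $R/pR$, then $R/p^nR$, and then $R$ are finitely generated $A_n$-modules. By the Eakin--Nagata theorem, $A_n$ is noetherian. Thus $R^{(n)}$ and $N$ are noetherian. In particular, $N_P=0$ if and only if $[g]N=0$ for some $g\notin P$, so $\Supp N$ is closed.

Refine the filtration of $N$ until each piece is the quotient of some $A_n$ by a prime ideal. By lying over, such a piece is the image of $A_n$ in $R/Q$ for a prime $Q$, and its support is the closure of $Q$. Its localization at $P$ is therefore zero unless $Q=P$. In that case the localization is a subring of $\kappa(P)$ over which $\kappa(P)$ is finite, so it is a field.
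\end{proof}

Let $Y$ be a quasi-compact separated $R$-scheme and $\cJ\subset\cO_Y$ a quasi-coherent ideal. For an $R$-algebra $R'$, put $Y_{R'}=Y\times_RR'$ and $\cJ_{R'}=\cJ\cO_{Y_{R'}}$. Fix a finite affine open cover of $Y$, and let $C(\cJ)$ be the alternating \v{C}ech complex of $W\cJ$.

The sheaves $W_n\cJ$ have no higher cohomology on affine opens. Their transition maps are surjective on such opens, so the same holds for $W\cJ$. Hence $C(\cJ)$ computes $H^*(Y,W\cJ)$, and $C(\cJ)/V^nC(\cJ)$ computes $H^*(Y,W_n\cJ)$. Comparing graded pieces gives
\begin{equation}\label{finite localization}
S^{-1}H^i(Y,W_n\cJ)=H^i(Y_{S^{-1}R},W_n\cJ_{S^{-1}R}).
\end{equation}
If $g_1,\dots,g_r$ generate the unit ideal of $R$, then the $[g_j]$ generate that of $W_n(R)$. So \eqref{finite localization} shows that $H^i(Y,W_n\cJ)$ is the group of global sections of the $i$-th direct image of $W_n\cJ$ on $\Spec R$.

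The remaining material is needed only in Sections 7 and 8. For an $\mathbb{F}_p$-algebra $A$, let $\EE_A$ be the Cartier ring. It consists of the sums $\sum_{n,m\ge0}V^n[a_{nm}]F^m$ with finitely many terms for each $n$. It contains $W(A)$ and acts naturally on $W(J)$ for every ideal $J$ of an $A$-algebra. For a left $\EE_A$-module $N$, the quotient $N/VN$ is an $A$-module. We call $N$ \emph{$V$-free} if $V$ is injective on $N$, $N=\varprojlim N/V^nN$, and $N/VN$ is free, possibly of infinite rank.

\begin{theorem}[{= base change in Cartier theory, \cite[Chapter IV]{Zin}}]\label{cartier}
Let $A\to A'$ be a homomorphism of $\mathbb{F}_p$-algebras and let $N$ be a $V$-free $\EE_A$-module. The $V$-adic completion $N_{A'}$ of $\EE_{A'}\otimes_{\EE_A}N$ is $V$-free, and $N_{A'}/VN_{A'}=A'\otimes_AN/VN$.
\end{theorem}

\begin{theorem}[{= \cite[Theorem 1.1]{BBE}}]\label{bbe}
For a proper scheme $Z$ over a perfect field of characteristic $p$, the space $H^i(Z,W\cO_Z)\otimes\QQ$ is the part of $H^i_{\rig}(Z)$ of slopes less than $1$.
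\end{theorem}

\begin{definition}[{= \cite[\S 4]{CR}}]\label{rational def}
A normal $k$-variety $X'$ is a \emph{topological finite quotient} if there are finite surjective morphisms $X'\to X''\leftarrow X'''$, where the first is purely inseparable, $X''$ is a normal variety and $X'''$ is smooth. A \emph{quasi-resolution} of a variety $X$ is a projective, surjective, generically finite morphism $g\colon X'\to X$ from a topological finite quotient, such that $k(X')/k(X)$ is purely inseparable. The variety $X$ is \emph{$W\cO$-rational} if, for every quasi-resolution $g$, the map $W\cO_X\to g_*W\cO_{X'}$ is an isogeny and $R^ig_*W\cO_{X'}$ is bounded for all $i>0$.
\end{definition}

Quasi-resolutions exist \cite[Remark 4.3.2]{CR}. By \cite[Theorem 4.3.3]{CR}, it suffices to test one of them (cf.\ \cite[Remark 2.16]{BBP}).

\begin{theorem}[{= \cite[II.1.2]{IR}}]\label{ir}
On a smooth $k$-scheme $Z$, the sequence
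$$0\to W\cO_Z\xrightarrow{(F,\,-Fd)}W\cO_Z\oplus W\Omega^1_Z\xrightarrow{dV+V}W\Omega^1_Z\to\Omega^1_Z\to0$$
is exact.
\end{theorem}

\section{On coherent $V$-modules}
In this section and the next two, $R$ is an $F$-finite ring.

\begin{definition}
A \emph{$V$-module} is a $W(R)$-module $M$ with an additive map $V\colon M\to M$ such that $aV(m)=V(F(a)m)$. It is \emph{complete} if the map
$$\theta\colon M^{\NN}\to M^{\NN},\qquad (m_n)_n\mapsto(m_n-Vm_{n+1})_n$$
is bijective. It is \emph{coherent} if it is complete and the modules $M/VM$ and $M[V]\subset F_*M$ are finite.
\end{definition}

Thus complete means derived $V$-complete. Any inverse limit of $V$-modules on which $V$ is nilpotent is complete; an example is $W(J)$. In a complete module we define $\sum_nV^nb_n$ to be the $0$-th entry of $\theta^{-1}((b_n)_n)$. This sum is additive in $(b_n)_n$, commutes with morphisms, and equals $b_0+V\sum_nV^nb_{n+1}$.

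The image $V^nM$ is a submodule of $M$. The kernel $M[V^n]$ is a submodule of $F^n_*M$, but in general not of $M$. So the noetherian property does not apply directly to the chain $M[V]\subset M[V^2]\subset\cdots$.

\begin{lemma}\label{nakayama}
Let $M$ be a complete $V$-module.
\begin{enumerate}
\item If $D\subset M$ is a subgroup with $D\subset VD$, then $D=0$.
\item If $M[V^\infty]=M[V^c]$ for some $c$, then $M=\varprojlim M/V^nM$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), every $m_0\in D$ is the first term of a sequence with $m_n=Vm_{n+1}$, and $\theta$ kills that sequence. In (2), $V$ is injective on $V^cM$. Hence $D=\bigcap_nV^nM$ satisfies $D\subset VD$, and $D=0$. Surjectivity onto the limit follows from the existence of the sums $\sum V^nb_n$.
\end{proof}

\begin{lemma}\label{abelian lem}
Let $C$ be a complex of complete $V$-modules. Then each $H^i(C)$ is complete. If the cone of $V\colon F_*C\to C$ has finite cohomology modules, then each $H^i(C)$ is coherent. In particular, kernels, cokernels and images of morphisms of coherent $V$-modules are coherent.
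\end{lemma}

\begin{proof}
The functor $M\mapsto M^\NN$ is exact and $\theta$ is natural, so completeness passes to kernels and cokernels. The second assertion follows from the exact sequence
$$0\to H^i(C)/VH^i(C)\to H^i(\operatorname{Cone}V)\to H^{i+1}(C)[V]\to0.$$
Applying it to a complex with two terms gives the assertion on kernels and cokernels, and hence on images.
\end{proof}

For a coherent $V$-module $M$, put
$$H=M/VM,\qquad B_n=\operatorname{im}(M[V^n]\to H),\qquad K_n=M[V]\cap V^nM.$$
The $K_n$ form a descending chain of submodules of the finite module $M[V]$. We have $K_n=0$ if and only if $M[V^\infty]=M[V^n]$. The $B_n$ form an ascending chain, and $B_n$ is a submodule of $F^m_*H$ for $m\ge n$. Let $B_\infty=\bigcup_nB_n$.

\begin{lemma}\label{two chains}
View $B_n$ and $B_{n+1}$ inside $F^{n+1}_*H$. Then $V^n$ induces an isomorphism of $W(R)$-modules
$$B_{n+1}/B_n\simeq K_n/K_{n+1}.$$
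\end{lemma}

\begin{proof}
The map $V^n\colon M[V^{n+1}]\to K_n$ is linear and surjective. An element $m\in M[V^{n+1}]$ is sent into $K_{n+1}$ if and only if $m\in M[V^n]+VM$, that is, if and only if its class in $H$ lies in $B_n$.
\end{proof}

\begin{lemma}\label{p chain lem}
Let $N$ be a $V$-module such that $V$ is injective and $\bigcap_lV^lN=0$. If $N[p^n]$ and $N[p^{n+1}]$ have the same image in $N/VN$, then $N[p^\infty]=N[p^n]$.
\end{lemma}

\begin{proof}
Write $m\in N[p^{n+1}]$ as $m'+Vm''$ with $p^nm'=0$. Since $V$ is injective, $p^{n+1}m''=0$. Also $p^nm=V(p^nm'')$. Hence $p^nN[p^{n+1}]\subset V^lN$ for all $l$.
\end{proof}

\section{The local case}
We first study the two chains near one point, under the following hypothesis.

\begin{setting}\label{local setting}
$M$ is a coherent $V$-module, $s\ge0$ is an integer, and $Q$ is the finite module $F^s_*H/B_s$. An element $x\in R$ is given, and every element of the subgroup $B_\infty/B_s\subset Q$ is killed by a power of $[x]$.
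\end{setting}

The hypothesis says that the ascending chain is constant from $s$ on, away from the zeros of $x$. We will divide a torsion element by $V$ repeatedly. Each division uses up a fixed power of $x$, and the relation $[x]V=V[x^p]$ restores it.

\begin{lemma}\label{nu lem}
In Setting \ref{local setting}, there is a positive multiple $\nu$ of $p^s$ such that, for $m\in M$,
$$[x^{2\nu}]m\in VM+M[V^\infty]\quad\Longrightarrow\quad[x^\nu]m\in VM+M[V^s].$$
\end{lemma}

\begin{proof}
Since $Q$ is noetherian, its $[x]$-power torsion is killed by $[x]^l$ for some $l\ge1$. The action of $[x]$ on $Q$ is induced by that of $[x^{p^s}]$ on $M$. Put $\nu=lp^s$. If $[x^{2\nu}]m\in VM+M[V^\infty]$, then $[x]^{2l}$ sends the class of $m$ in $Q$ into $B_\infty/B_s$. This class is therefore $[x]$-power torsion, so $[x]^l$ kills it.
\end{proof}

\begin{proposition}\label{contraction prop}
In Setting \ref{local setting}, the module $K_s$ is killed by a power of $[x]$.
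\end{proposition}

\begin{proof}
Take $\nu$ as in Lemma \ref{nu lem} and put
$$D=M[V^\infty]\cap V^s([x^{2\nu}]M).$$
Let $u=V^s([x^{2\nu}]m)\in D$. Then $[x^{2\nu}]m\in M[V^\infty]$, so $[x^\nu]m=Vb+t$ with $V^st=0$. Since $V^s([x^\nu]t)=[x^{\nu/p^s}]V^st=0$, we get
$$u=V^s([x^\nu]Vb)=Vu',\qquad\text{where}\quad u'=V^s([x^{p\nu}]b).$$
The element $u'$ is $V$-power torsion because $u$ is, and $p\nu\ge2\nu$. Thus $u'\in D$. Lemma \ref{nakayama} gives $D=0$.

Now let $u=V^sm\in K_s$. For the module structure of $M[V]\subset F_*M$, the product of $[x^{2\nu}]$ with $u$ is
$$[x^{2\nu p}]V^sm=V^s([x^{2\nu p^{s+1}}]m).$$
This element lies in $M[V]$, hence in $D$, and so it is zero.
\end{proof}

\begin{theorem}\label{local thm}
Let $M$ be a coherent $V$-module and $P\in\Spec R$. If $(K_n)_P=(K_s)_P$ for all $n\ge s$, then $(K_s)_P=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{two chains}, $(B_{n+1}/B_n)_P=0$ for all $n\ge s$. So for each $b\in B_{n+1}$ there is $g\notin P$ with $[g^{p^{n+1}}]b\in B_n$. Repeating this down to $B_s$, we see that $B_\infty/B_s$ lies in the kernel of $Q\to Q_P$, where $Q=F^s_*H/B_s$. This kernel is finitely generated, so it is killed by $[x]$ for a single $x\notin P$. We are now in Setting \ref{local setting}, and Proposition \ref{contraction prop} gives $(K_s)_P=0$.
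\end{proof}

\section{The global case}
We now remove the hypothesis of Theorem \ref{local thm} and apply the result to cohomology.

\begin{theorem}\label{global thm}
Let $M$ be a coherent $V$-module. There are integers $c,e\ge0$ such that
$$M[V^\infty]=M[V^c],\qquad M[p^\infty]=M[p^e].$$
In particular, $M=\varprojlim M/V^nM$.
\end{theorem}

\begin{proof}
The closed sets $\Supp K_n$ decrease, so there are $r$ and $Z$ with $\Supp K_n=Z$ for all $n\ge r$. Suppose that $Z$ is nonempty, and let $P$ be a generic point of $Z$. By Lemma \ref{finite lem}, $(K_r)_P$ has finite length. Hence the chain $(K_n)_P$ is constant from some $s\ge r$ on. Theorem \ref{local thm} gives $P\notin\Supp K_s=Z$, a contradiction. So $K_r=0$, and we take $c=r$. Lemma \ref{nakayama} then gives the last assertion.

Put $N=V^cM$. Then $V$ is injective on $N$ and $\bigcap_lV^lN=0$. Each $V^lM/V^{l+1}M$ is a quotient of $F^l_*H$, so $M/N$ and $N/VN$ are noetherian. The images of the submodules $N[p^n]$ in $N/VN$ therefore become stationary. By Lemma \ref{p chain lem}, $N[p^\infty]$ is bounded. Since $(M/N)[p^\infty]$ is also bounded, so is $M[p^\infty]$.
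\end{proof}

\begin{setting}\label{global setting}
$R$ is an $F$-finite ring, $Y$ is a proper $R$-scheme, and $\cJ\subset\cO_Y$ is a coherent ideal, for instance $\cO_Y$ itself. For an $F$-finite $R$-algebra $R'$, we write $M^i(R')=H^i(Y_{R'},W\cJ_{R'})$.
\end{setting}

\begin{theorem}\label{affine thm}
In Setting \ref{global setting}, each $M^i=M^i(R)$ is a coherent $V$-module, so $M^i[p^\infty]$ is bounded. There is $c\ge0$ such that $H^i(Y,W_{n+c}\cJ)$ and $M^i$ have the same image in $H^i(Y,W_n\cJ)$ for all $i$ and $n$. Moreover, $M^i=\varprojlim H^i(Y,W_n\cJ)$.
\end{theorem}

\begin{proof}
The terms of $C(\cJ)$ are complete. The map $V$ is injective on $C(\cJ)$, and its cokernel computes the finitely generated $R$-modules $H^i(Y,\cJ)$. So $M^i$ is coherent by Lemma \ref{abelian lem}.

Only finitely many $M^i$ are nonzero. By Theorem \ref{global thm}, we can choose $c$ such that $V^c$ kills every $M^i[V^\infty]$. We have exact sequences
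\begin{equation}\label{ses}
0\to M^i/V^nM^i\to H^i(Y,W_n\cJ)\to M^{i+1}[V^n]\to0.
\end{equation}
Restriction from length $n+c$ to length $n$ induces the projection on the left and $V^c=0$ on the right. This proves the assertion on images. It also shows that $\varprojlim H^i(Y,W_n\cJ)=\varprojlim M^i/V^nM^i=M^i$.
\end{proof}

To pass to sheaves we need constants that do not grow under localization.

\begin{lemma}\label{localization lem}
In Setting \ref{global setting}, suppose that $p^e$ kills $M^i(R)[p^\infty]$. Let $S\subset R$ be a multiplicative set, and put $N=p^eM^i(R)$ and $N'=p^eM^i(S^{-1}R)$. Then $p$ and $V$ are injective on $N$ and on $N'$, and
$$N'/VN'=S^{-1}(N/VN).$$
In particular, $p^e$ kills $M^i(S^{-1}R)[p^\infty]$. If $M^i(R)$ is bounded, then so is $M^i(S^{-1}R)$.
\end{lemma}

\begin{proof}
For a coherent $V$-module $M$, put $\Lambda(M)=\varprojlim S^{-1}(M/V^nM)$. A short exact sequence $0\to M'\to M\to M''\to0$ of coherent $V$-modules gives exact sequences
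$$M''[V^n]\to M'/V^nM'\to M/V^nM\to M''/V^nM''\to0.$$
The first system has transition maps $V$, so it is pro-zero by Theorem \ref{global thm}. The other three have surjective transition maps. Both properties survive localization, so $\Lambda$ is exact.

By \eqref{finite localization}, \eqref{ses} and Theorem \ref{affine thm} for $S^{-1}R$, we have $\Lambda(M^i(R))=M^i(S^{-1}R)$. Exactness gives $\Lambda(N)=N'$. By the choice of $e$, multiplication by $p$ is injective on $N$, and hence on $N'$. Since $FV=p$, so is $V$. Finally, localize the exact sequences
$$0\to F_*(N/V^nN)\xrightarrow{V}N/V^{n+1}N\to N/VN\to0$$
and pass to the limit. This gives the formula for $N'/VN'$. If $M^i(R)$ is bounded, then $N=0$ and $N'=0$.
\end{proof}

\begin{theorem}\label{sheaf thm}
Let $f\colon Y\to X$ be a proper morphism of $F$-finite schemes and let $\cJ\subset\cO_Y$ be a coherent ideal. There are $c,e\ge0$ such that, for all $i\ge0$:
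\begin{enumerate}
\item $R^if_*W_{n+c}\cJ$ and $R^if_*W\cJ$ have the same image in $R^if_*W_n\cJ$ for all $n\ge1$,
\item $R^if_*W\cJ=\varprojlim R^if_*W_n\cJ$, and its group of sections over an affine open $U$ is $H^i(f^{-1}U,W\cJ)$,
\item $p^e$ kills the $p$-power torsion of $R^if_*W\cJ$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{affine thm}, the presheaf $U\mapsto H^i(f^{-1}U,W\cJ)$ agrees with the sheaf $\varprojlim R^if_*W_n\cJ$ on affine opens. This proves (2).

For the rest we may assume $X=\Spec R$, since $X$ is quasi-compact. Take $c$ as in Theorem \ref{affine thm}. The image of $H^i(Y,W_m\cJ)$ in $H^i(Y,W_n\cJ)$ is the same for all $m\ge n+c$. By \eqref{finite localization}, this remains true over each principal open $\Spec R_g$. By Theorem \ref{affine thm} for $R_g$, the common image there is the image of $M^i(R_g)$. This proves (1). By Lemma \ref{localization lem}, one $e$ works for all the groups $M^i(R_g)$, which proves (3).
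\end{proof}

\section{Restriction to closed subschemes}
We work in Setting \ref{global setting}. In the next three lemmas, $x\in R$ is an element such that $p$ is nilpotent in $R/xR$.

\begin{lemma}\label{nilpotent lem}
Let $\cJ'\subset\cJ''\subset x\cO_Y$ be coherent ideals with $x^m\cJ''\subset\cJ'$ for some $m$. Then $H^i(Y,W\cJ')\to H^i(Y,W\cJ'')$ is an isogeny.
\end{lemma}

\begin{proof}
Using the ideals $\cJ'+x^l\cJ''$, we reduce to $m=1$. Then $\cJ''/\cJ'$ is bounded and has square zero. Addition in $W(\cJ''/\cJ')$ is therefore componentwise, so this sheaf is bounded.
\end{proof}

Fix $i$, and put $M=H^i(Y,W\cJ)$ and $M_m=H^i(Y,W(x^m\cJ))$ for $m\ge1$. Multiplication by $[x^m]$ on cochains induces a map $j_m\colon M\to M_m$. Define
$$\sigma_m\colon M^\NN\to M_m,\qquad\sigma_m(a)=\sum_nV^nj_m(a_n).$$
For $m'\ge m$, the natural map $M_{m'}\to M_m$ is an isogeny by Lemma \ref{nilpotent lem}. It sends $\sigma_{m'}(a)$ to $\sigma_m([x^{m'-m}]a)$, where the product is taken entry by entry.

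\begin{lemma}\label{generation lem}
For every $m\ge1$, the cokernel of $\sigma_m$ is bounded.
\end{lemma}

\begin{proof}
By the preceding remark, we may increase $m$.

Assume first that $x$ is injective on $\cJ$. Choose $c$ such that $V^c$ kills the $V$-power torsion of $H^{i+1}(Y,W\cJ)$. Take $m$ divisible by $p^c$ and put $y=x^m$. Consider the sequence of complexes
$$0\to C(\cJ)^\NN\xrightarrow{\psi}C(\cJ)^\NN\xrightarrow{\sigma}C(y\cJ)\to0,$$
where
$$\psi(b)_n=Vb_n-[y^{p-1}]b_{n-1}\quad(b_{-1}=0),\qquad\sigma(a)=\sum_nV^n([y]a_n).$$
We check that it is exact. The relation $[y]V=V[y^p]$ gives $\sigma\psi=0$. The map $\psi$ is injective because $V$ is. The map $\sigma$ is surjective because $(yz_0,yz_1,\dots)=\sum V^n([y][z_n])$. Suppose that $\sigma(a)=0$. Then $y$ kills the $0$-th Witt component of $a_0$, so $a_0=Vb_0$ for some $b_0$. The sequence $a-\psi(b_0,0,0,\dots)$ has $0$-th entry zero, and its shift again lies in $\ker\sigma$. Continuing in this way gives $b$ with $\psi(b)=a$.

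It follows that $\operatorname{coker}\sigma_m$ is the kernel of $\psi$ on $H^{i+1}(Y,W\cJ)^\NN$. Let $b$ lie in this kernel. If $V^cb_{n-1}=0$, then
$$V^{c+1}b_n=V^c([y^{p-1}]b_{n-1})=[x^{m(p-1)/p^c}]V^cb_{n-1}=0,$$
so $V^cb_n=0$ by the choice of $c$. By induction, $p^c=F^cV^c$ kills $b$.

In general, choose $l$ with $\cJ[x^\infty]=\cJ[x^l]$ and put $\overline\cJ=\cJ/\cJ[x^l]$. This is a coherent ideal on the closed subscheme defined by $\cO_Y[x^\infty]$, and $x$ is injective on it. Take $m\ge l$, so that $W(x^m\cJ)\simeq W(x^m\overline\cJ)$. Since $[x^l]$ kills $W(\cJ[x^l])$, every element of $[x^l]H^i(Y,W\overline\cJ)$ lifts to $M$. Hence the image of $\sigma_m$ contains the image of
$$H^i(Y,W\overline\cJ)^\NN\xrightarrow{\sigma_{m+l}}H^i(Y,W(x^{m+l}\overline\cJ))=M_{m+l}\to M_m.$$
This composite has bounded cokernel by the first case.
\end{proof}

\begin{lemma}\label{injectivity lem}
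The natural map $\pi\colon M_1\to M$ has bounded kernel.
\end{lemma}

\begin{proof}
Choose $c$ such that $T:=M[V^\infty]$ equals $M[V^c]$. Then Setting \ref{local setting} holds with $s=c$. Let $\nu$ be as in Lemma \ref{nu lem}, and define
$$\lambda\colon M^\NN\to M_1,\qquad\lambda(a)=\sigma_1([x^{2\nu-1}]a).$$
This is the composite of $\sigma_{2\nu}$ with $M_{2\nu}\to M_1$, so its cokernel is bounded. It therefore suffices to show that
$$D=\{\lambda(a)\mid\pi\lambda(a)\in T\}$$
is bounded. We use the following identity, which holds on cochains:
\begin{equation}\label{j identity}
j_1([x^{l-1}]Vb)=Vj_1([x^{pl-1}]b)\qquad(l\ge1,\ b\in M).
\end{equation}

Let $\lambda(a)\in D$. Since $\pi\lambda(a)=\sum V^n([x^{2\nu}]a_n)$, we have $[x^{2\nu}]a_0\in VM+T$. So $[x^\nu]a_0=Vb+t$ with $t\in T$. Put $\tau=j_1([x^{\nu-1}]t)$. Applying \eqref{j identity} $c$ times gives
$$V^c\tau=j_1([x^{\nu/p^c-1}]V^ct)=0.$$
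Applying it with $l=\nu$ gives
$$\lambda(a)=\tau+V\lambda(a'),\qquad\text{where}\quad a'=(a_1+[x^{(p-2)\nu}]b,\ a_2,\ a_3,\ \dots).$$
Hence $\pi\lambda(a')\in T$ and $V^c\lambda(a)=V(V^c\lambda(a'))$. Thus $V^cD\subset V(V^cD)$. By Lemma \ref{nakayama}, $V^cD=0$, and so $p^cD=0$.
\end{proof}

For a sequence $x=(x_1,\dots,x_r)$ in $R$ and a complete $V$-module $N$, put
$$\langle x\rangle N=\Big\{\sum_nV^n([x_1]m_{1,n}+\dots+[x_r]m_{r,n})\ \Big|\ m_{j,n}\in N\Big\}.$$

\begin{theorem}\label{base change thm}
In Setting \ref{global setting}, let $I=(x_1,\dots,x_r)\subset R$, and assume that $p$ is nilpotent in $R/x_1R$. Then restriction induces an isogeny
$$M^i(R)/\langle x\rangle M^i(R)\to M^i(R/I).$$
\end{theorem}

\begin{proof}
The restriction map $\rho\colon M^i(R)\to M^i(R/I)$ kills $\langle x\rangle M^i(R)$.

Let $r=1$, and put $\mathcal K=\cJ\cap x_1\cO_Y$. We have an exact sequence
$$H^i(Y,W\mathcal K)\to M^i(R)\xrightarrow{\rho}M^i(R/I)\to H^{i+1}(Y,W\mathcal K)\to M^{i+1}(R).$$
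By Lemma \ref{nilpotent lem}, the inclusion $x_1\cJ\subset\mathcal K$ induces isogenies on cohomology. So Lemma \ref{injectivity lem} in degree $i+1$ shows that $\operatorname{coker}\rho$ is bounded. Lemma \ref{generation lem} shows that a power of $p$ sends $\ker\rho$ into the image of $\pi\sigma_1$, which is $\langle x_1\rangle M^i(R)$.

Let $r>1$. Factor $\rho$ through $\rho_1\colon M^i(R)\to M^i(R/x_1R)$. By induction, the theorem holds for both factors; let $p^e$ kill the kernels and cokernels in these two cases. Then $p^{2e}$ kills $\operatorname{coker}\rho$. If $\rho(m)=0$, then $p^e\rho_1(m)\in\langle x_2,\dots,x_r\rangle M^i(R/x_1R)$. Multiply the coefficients $m_{j,n}$ of this element by $p^e$ and lift them to $M^i(R)$. We obtain $m'\in\langle x_2,\dots,x_r\rangle M^i(R)$ with $\rho_1(p^{2e}m-m')=0$. Hence $p^{3e}m\in\langle x\rangle M^i(R)$.
\end{proof}

\section{The fibres}
In this section all rings have characteristic $p$. In Setting \ref{global setting}, $C(\cJ)$ is then a complex of $\EE_R$-modules. By Theorem \ref{affine thm}, $M^i(R)$ is bounded if and only if $M^i(R)\otimes\QQ=0$. We start with extensions of fields.

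\begin{lemma}\label{field lem}
In Setting \ref{global setting}, let $R=K$ be a field and let $K'$ be an $F$-finite extension field. If $M^i(K)$ is bounded, then so is $M^i(K')$.
\end{lemma}

\begin{proof}
The additive functor $N\mapsto N_{K'}$ of Theorem \ref{cartier} preserves short exact sequences of $V$-free modules, as one checks modulo $V$. Put $C=C(\cJ)$. The natural map $C_{K'}\to C(\cJ_{K'})$ is an isomorphism modulo $V$, hence an isomorphism.

Let $Z^l$ and $B^l$ be the cocycles and coboundaries of $C$. Choose $e$ such that $p^e$ kills $M^i(K)$ and $M^{i+1}(K)[p^\infty]$, and let $\widetilde B\subset Z^{i+1}$ be the preimage of $M^{i+1}(K)[p^e]$. The modules $Z^l$, $B^l$, $\widetilde B$ and $C^{i+1}/\widetilde B$ are complete, and $V$ is injective on each. For the last one, note that $Vz\in\widetilde B$ implies $z\in Z^{i+1}$ and $pz\in\widetilde B$, so $z\in\widetilde B$. By Lemma \ref{nakayama}, all these modules are $V$-free.

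It follows that $\widetilde B_{K'}\to C^{i+1}_{K'}$ is injective. Since $p^e\widetilde B\subset B^{i+1}\subset\widetilde B$, the kernel of $B^{i+1}_{K'}\to C^{i+1}_{K'}$ is killed by $p^e$. Let $z\in C^i_{K'}$ be a cocycle. The exact sequence
$$0\to Z^i_{K'}\to C^i_{K'}\to B^{i+1}_{K'}\to0$$
shows that $p^ez\in Z^i_{K'}$. Multiplication by $p^e$ on $Z^i$ factors through $B^i$, and $C^{i-1}_{K'}\to B^i_{K'}$ is surjective. So $p^{2e}z$ is a coboundary.
\end{proof}

\begin{theorem}\label{fibre thm}
In Setting \ref{global setting}, assume $pR=0$ and fix $i\ge0$. The following are equivalent:
\begin{enumerate}
\item $M^i(R)$ is bounded,
\item $M^i(R')$ is bounded for every $F$-finite $R$-algebra $R'$,
\item $M^i(\kappa(P))$ is bounded for every prime ideal $P$.
\end{enumerate}
If $R$ is a Jacobson ring, it suffices to take maximal ideals in \textup{(3)}.
\end{theorem}

\begin{proof}
Condition (1) implies (3) by Theorem \ref{base change thm} and Lemma \ref{localization lem}.

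Assume (3). Put $M=M^i(R)$ and $N=p^eM$, where $p^e$ kills $M[p^\infty]$. We must show that $N=0$. Otherwise the finitely generated $R$-module $N/VN$ is nonzero by Lemma \ref{nakayama}. Let $P$ be a generic point of its support. By Lemma \ref{localization lem}, we may replace $R$ by $R_P$. Then $N/VN$ is nonzero and is killed by a $P$-primary ideal $(x_1,\dots,x_r)$. For each $j$,
$$[x_j^2]N\subset[x_j]VN=V([x_j^p]N)\subset V([x_j^2]N),$$
so $[x_j^2]N=0$. Put $y=(x_1^2,\dots,x_r^2)$. Then $p^e\langle y\rangle M=0$, and Theorem \ref{base change thm} shows that $M\to M^i(R/(y))$ is an isogeny. The map $M^i(R/(y))\to M^i(\kappa(P))$ is also an isogeny, since a power of $p=VF$ kills the Witt vectors of a nilpotent ideal. Thus $M$ is bounded and $N=0$, a contradiction. This proves (1).

Condition (3) for $R$ implies (3) for $R'$ by Lemma \ref{field lem}. By what we have just shown, it therefore implies (2). Clearly (2) implies (1).

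Finally, let $R$ be Jacobson and assume (3) for maximal ideals. To prove it for a prime $P$, replace $R$ by $R/P$, and define $M$ and $N$ as above. By Lemma \ref{localization lem}, we may invert a nonzero element of $R$ so that $N/VN$ becomes free, of rank $d$ say. The hypothesis is preserved because $R$ is Jacobson. Now $N$ is a $V$-free $\EE_R$-module, and it suffices to show that $N=0$.

Let $\mathfrak m=(x_1,\dots,x_r)$ be a maximal ideal with residue field $\kappa$. The map $N\to N_\kappa$ is surjective modulo $V$, hence surjective, and it kills $\langle x\rangle N$. By the hypothesis and Theorem \ref{base change thm}, a power of $p$ sends $M$ into $\langle x\rangle M$, and so sends $N$ into $\langle x\rangle N$. Thus $N_\kappa$ is bounded. The images of the groups $N_\kappa[p^n]$ in $N_\kappa/VN_\kappa\simeq\kappa^d$ form an ascending chain of subspaces, so the $n$-th and $(n+1)$-st agree for some $n\le d$. By Lemma \ref{p chain lem}, $p^dN_\kappa=0$.

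A nonzero element of $N$ has the form $V^nm$ with $m\notin VN$. The maximal ideals of $R$ have zero intersection, so the class of $m$ in $\kappa\otimes_RN/VN$ is nonzero for some $\mathfrak m$. Then $V^nm$ has nonzero image in $N_\kappa$. Therefore $p^dN=0$, and $N=0$.
\end{proof}

Together with Theorems \ref{bbe} and \ref{sheaf thm}, this gives the criterion by slopes.

\begin{corollary}\label{slope cor}
Let $f\colon Y\to X$ be a proper morphism of schemes of finite type over $k$, and fix $i\ge0$. The following are equivalent:
\begin{enumerate}
\item $R^if_*W\cO_Y\otimes\QQ=0$,
\item $R^if_*W\cO_Y$ is bounded,
\item for every closed point $x\in X$, all slopes of $H^i_{\rig}(Y_x)$ are at least $1$.
\end{enumerate}
\end{corollary}

Call a proper surjective morphism $g\colon X'\to X$ of $F$-finite $\mathbb{F}_p$-schemes \emph{acyclic} if its fibres are geometrically connected and $R^ig_*W\cO_{X'}$ is bounded for all $i>0$. By Theorem \ref{fibre thm}, acyclicity is stable under base change to any $F$-finite scheme.

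\begin{lemma}\label{acyclic lem}
Let $g\colon X'\to X$ be a quasi-resolution of a $k$-variety. Then $X$ is $W\cO$-rational if and only if $g$ is acyclic.
\end{lemma}

\begin{proof}
Let $\Spec A\subset X$ be an affine open, and let $A'\supset A$ be the finite $A$-algebra corresponding to $g_*\cO_{X'}$. Since $p^e=V^eF^e$, the cokernel of $W(A)\to W(A')$ is killed by $p^e$ if and only if $(A')^{p^e}\subset A$. This holds for some $e$ if and only if $\Spec A'\to\Spec A$ is a universal homeomorphism. By Stein factorization, this means that the fibres of $g$ over $\Spec A$ are geometrically connected.
\end{proof}

\begin{lemma}\label{permanence lem}
Let $X$ be a $W\cO$-rational $k$-variety and let $u\colon U\to X$ be a separated morphism of finite type, with $U$ connected and reduced. If $u$ is \'etale or a finite universal homeomorphism, then $U$ is a $W\cO$-rational variety.
\end{lemma}

\begin{proof}
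Let $u$ be \'etale, and let $X'\to X$ be a quasi-resolution. The base change $U'=X'\times_XU\to U$ is acyclic. So $U'$ is connected and normal, hence integral, and $U$ is integral. In the notation of Definition \ref{rational def}, the \'etale $X'$-scheme $U'$ descends along the universal homeomorphism $X'\to X''$. Hence $U'$ is a topological finite quotient, and $U'\to U$ is an acyclic quasi-resolution.

Let $u$ be a finite universal homeomorphism, and let $g$ be a quasi-resolution of $U$. Then $ug$ is a quasi-resolution of $X$, so it is acyclic. Since $u$ is a universal homeomorphism, $g$ is acyclic too.
\end{proof}

\begin{theorem}\label{generic fibre thm}
Let $X$ be a $W\cO$-rational $k$-variety, and let $f\colon X\to S$ be a proper morphism of varieties with $f_*\cO_X=\cO_S$. Let $\overline K$ be an algebraic closure of $K=k(S)$. Then $Z=(X\times_S\overline K)_{\red}$ is a $W\cO$-rational variety over $\overline K$.
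\end{theorem}

\begin{proof}
Let $L\subset\overline K$ be a finite extension of $K$. Using the separable closure of $K$ in $L$, we find a smooth $k$-variety $T$ with function field $L$ and morphisms $T\to T_1\to S$. The first is a finite universal homeomorphism and the second is \'etale. Since $f$ is proper with geometrically connected fibres, $X\times_ST_1$ is connected. By Lemma \ref{permanence lem}, applied twice,
$$X_T:=(X\times_ST)_{\red}$$
is a $W\cO$-rational variety. It remains so when $T$ is shrunk. In particular, $X\times_SL$ is irreducible for every $L$, so $Z$ is a variety.

Choose a quasi-resolution $h\colon Z'\to Z$ over $\overline K$, together with morphisms $Z'\to Z''\leftarrow Z'''$ as in Definition \ref{rational def}. Take $L$ so large that $Z$ and all these data are defined over $L$. After shrinking $T$, they spread out to $T$-morphisms
$$X_T\xleftarrow{\ h_T\ }Z'_T\to Z''_T\leftarrow Z'''_T.$$
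Shrinking further, we may assume the following. The map $h_T$ is projective and surjective. The other two maps are finite and surjective, and $Z'_T\to Z''_T$ is purely inseparable. The schemes $Z'_T$ and $Z''_T$ are integral and normal, and $Z'''_T$ is smooth over $T$.

Then $Z'''_T$ is smooth over $k$. The map $h_T$ induces a finite purely inseparable extension of function fields, because $h$ does. So $h_T$ is a quasi-resolution over $k$, and it is acyclic by Lemma \ref{acyclic lem}. Its base change along $Z\to X_T$ is $h$, which is therefore acyclic. Lemma \ref{acyclic lem} over $\overline K$ completes the proof.
\end{proof}

\section{The Hodge--Witt case}
We end by showing that Theorem \ref{sheaf thm}(3) fails for the de Rham--Witt sheaf $W\Omega^1$, even for a smooth projective morphism of smooth varieties.

\begin{theorem}\label{hodge witt thm}
Let $p$ be odd, let $R=k[\lambda,1/(\lambda(1-\lambda))]$, and let $f\colon E\to\Spec R$ be the elliptic curve $y^2=x(x-1)(x-\lambda)$. For every $s\ge1$, there is a class in $H^1(E,W\Omega^1_E)$ of order exactly $p^s$. Its germ in the generic stalk of $R^1f_*W\Omega^1_E$ has the same order.
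\end{theorem}

\begin{proof}
A superscript $-$ denotes the part of a cohomology group on which the inversion of $E$ acts by $-1$. Taking this part is exact, since $p$ is odd. Consider the sequence
$$0\to f^*\Omega^1_R\to\Omega^1_E\to\Omega^1_{E/R}\to0.$$
In the cohomology of its outer terms, the only minus parts are $H^0(E,\Omega^1_{E/R})$ and $H^1(E,\cO_E)\otimes_R\Omega^1_R$. The connecting map between them is the Kodaira--Spencer map, which is an isomorphism for the Legendre family \cite[\S 4.6, \S 10.13]{KM}. Hence $H^*(E,\Omega^1_E)^-=0$.

Put $L=H^1(E,W\cO_E)^-$ and $M=H^1(E,W\Omega^1_E)^-$. Both are complete $V$-modules, by Lemma \ref{abelian lem} applied to \v{C}ech complexes. Two affine opens cover $E$, so $H^2(E,W\cO_E)=0$. Theorem \ref{ir} now gives an exact sequence
\begin{equation}\label{LM}
L\xrightarrow{(F,\,-Fd)}L\oplus M\xrightarrow{dV+V}M\to0.
\end{equation}

The map $H^0(E,W\cO_E)\to H^0(E,\cO_E)$ is surjective. So $V$ is injective on $L$, and $L/VL=H^1(E,\cO_E)$ is a free $R$-module with one generator $\varepsilon$. We have $F\varepsilon=h\varepsilon$, where $h\ne0$ is the Hasse invariant. Thus $F$ is injective on $L/VL$, and hence on $L$. From \eqref{LM} we obtain:
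\begin{enumerate}
\item[(a)] $V$ is injective on $M$,
\item[(b)] if $a\in L$ and $dVa=0$, then $a\in FL$.
\end{enumerate}

We claim that $dV\colon L\to M$ is surjective. Given $m_0\in M$, use \eqref{LM} repeatedly to write $m_n=dVb_n+Vm_{n+1}$. Put $c_n=\sum_lV^l(p^lb_{n+l})\in L$, so that $c_n=b_n+pVc_{n+1}$. The identity $Vd=p\,dV$ gives
$$m_n-dVc_n=V(m_{n+1}-dVc_{n+1}).$$
Since $M$ is complete, $m_0=dVc_0$. This proves the claim.

Choose $a_0\in L$ lifting $\lambda h\varepsilon$. By the claim, $da_0=dVb$ for some $b\in L$. Put $a=a_0-Vb$, so that $da=0$. The image of $F$ on $L/VL$ is $R^ph\varepsilon$, and $\lambda$ is not a $p$-th power. Hence $a\notin FL$. Using $Vd=p\,dV$ together with (a) and (b), we find
$$p^s\,dV^sa=V^sda=0,\qquad p^{s-1}\,dV^sa=V^{s-1}dVa\ne0.$$
So $dV^sa$ has order exactly $p^s$. Statements (a) and (b), and the fact that $a\notin FL$, hold in the same way over every nonempty open subset of $\Spec R$. This gives the assertion on the germ.
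\end{proof}

We do not know whether the towers $\{R^if_*W_n\Omega^j_Y\}_n$, for $Y$ smooth and $f$ proper, are always Mittag-Leffler.

\end{document}
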